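\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\title[Effective termination of general type MMPs]{A short proof of effective termination of general type MMPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

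\begin{abstract}
We give a short proof that the MMPs starting from a fixed klt pair of general type have bounded length, in every dimension. The bound on Cartier indices behind the earlier proofs is replaced by a count of sections in the graded ring of a single extremal contraction.
\end{abstract}

\maketitle

\emph{All varieties in this paper are defined over $\bC$.}

\section{Introduction}

Whether the minimal model program (MMP) always stops is a central question of birational geometry. For klt pairs of general type, or with a big boundary, it does when the extremal rays are chosen by scaling \cite{BCHM}. For arbitrary choices of rays, Han, Liu and Zhuang \cite{HLZ25} bounded the number of steps when such a pair is pseudo-effective of dimension five. Hashizume \cite{Has26} then removed both of these restrictions, and Hu and Huang \cite{HH26} carried his argument over to the relative setting.

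All these proofs start from the theorem of Han, Qi and Zhuang \cite{HQZ25} that Cartier indices stay bounded along the MMP. That theorem rests on the K-stability theory of klt singularities, through the finite degree formula for local volumes \cite{XZ21}. We prove the following result without any control of Cartier indices. When $\dim X=5$ and $T$ is a point, it is \cite[Theorem 1.1]{HLZ25}.

\begin{thm}[see also Theorem \ref{thm:finite models}]\label{main:termination}
Let $(X,\Delta)$ be a klt pair of any dimension, projective over a variety $T$. Suppose that either
\begin{enumerate}
    \item $K_X+\Delta$ is big over $T$, or
    \item $\Delta$ is big over $T$ and $K_X+\Delta$ is pseudo-effective over $T$.
\end{enumerate}
Then there is an integer $m$ such that no $(K_X+\Delta)$-MMP over $T$ has more than $m$ steps.
\end{thm}

The new ingredient is an estimate for one extremal contraction (Definition \ref{defn:extremal}).

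\begin{thm}[see Theorem \ref{thm:degree}]\label{main:degree}
Let $f\colon Y\to Z$ be an extremal contraction with $\dim Y=n$, and let $\varepsilon>0$. Let $A\ge 0$ be a Weil divisor such that $H^0(Y,A)$ contains a transcendence basis of $\bC(Y)$. Suppose that
\begin{enumerate}
    \item for every $0\le G\sim_\bQ A$ there is a klt pair $(Y,\Theta)$ such that $\Theta\ge \varepsilon G$ and $-(K_Y+\Theta)$ is $f$-nef, and
    \item $A\equiv_Z qL$ for an integer $q$ and an $f$-ample Weil divisor $L$.
\end{enumerate}
Then $|q|\le \left(\frac{n+1}{\varepsilon}\right)^{n+1}$.
\end{thm}

Beyond textbook material, we use only the existence of klt flips and of small $\bQ$-factorializations, and the semicontinuity of log canonical thresholds. Besides the index bound, this removes three other inputs of \cite{Has26}: the bound on lengths of extremal rays, the uniform rational polytopes of \cite{HLS24}, and the finiteness of models \cite[Theorem E]{BCHM}. Special termination, the ACC for log canonical thresholds and termination for fourfolds, which enter in \cite{HLZ25}, are not needed either. The proof also gives a formula for $m$. We do not treat the non-pseudo-effective case, for which see \cite{Has26}.

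\medskip

\noindent\textbf{Sketch of proof.} We may assume that $X$ is $\bQ$-factorial and $\Delta$ is big. For simplicity let $T$ be a point, and fix a divisor $A$. By moving $\Delta$ in its $\bR$-linear equivalence class, we can make it contain $\varepsilon G$ for any given $0\le G\sim_\bQ A$, with $\varepsilon$ independent of $G$. The MMP does not notice the move, and it keeps the pair klt. This observation comes from \cite{HQZ25}. For us it means that condition (1) of Theorem \ref{main:degree} holds with the same $\varepsilon$ at every step.

To prove Theorem \ref{main:degree} we work locally on $Z$ with the ring $\bigoplus_{k\in\bZ}H^0(Y,kL)$, whose use in the study of flips goes back to Reid and Thaddeus \cite{Rei92,Tha96}. Sections of multiples of $A$ occupy only degrees divisible by $q$. Multiplying them by finitely many fixed elements fills the remaining degrees. This gives $|q|$ times as many functions, with asymptotically the same singularities. But a large graded space of functions contains a very singular homogeneous element, and so $q$ is bounded. The last step is an equivariant form of a classical argument, see \cite[Theorem 6.7.1]{Kol97} and \cite{Amb16}. Related estimates, phrased in terms of local volumes, appear in \cite{XZ24} for cones over log Fano pairs and in \cite{HQZ25} for relative cones over extremal contractions.

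Applied to a basis of $N^1(X)$, Theorem \ref{main:degree} shows that the rays met by all possible MMPs define only finitely many linear forms on $N^1(X)$. From here we follow the plan of Hashizume \cite{Has26}, who deduced this finiteness from the index bound: each intermediate model is joined to a minimal model by an MMP of bounded length, and each step can be undone in only finitely many ways. Since Theorem \ref{main:degree} also applies to $(K_X+\Delta)$-trivial rays, the finiteness of minimal models comes out along the way.

\medskip

\noindent\textbf{Outline of the article.} Section \ref{sec:preliminary} fixes the notation and states the results we quote. Theorem \ref{main:degree} is proved in Section \ref{sec:degree}, and Theorem \ref{main:termination} in Section \ref{sec:termination}.

\section{Preliminary}\label{sec:preliminary}

Everything in this section is standard.

\subsection{Notation and conventions}

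Varieties are quasi-projective, and our terminology is that of \cite{KM98}. Boundaries are effective $\bR$-divisors, while Weil divisors have integer coefficients. For a Weil divisor $L$ on a normal variety $X$, we regard $H^0(X,L)$ as a subspace of $\bC(X)$. An $\bR$-divisor is \emph{big over $T$} if it is $\bR$-linearly equivalent over $T$ to the sum of an ample and an effective $\bR$-divisor. The space $N^1(X/T)$ has real coefficients. If $X\dashrightarrow Y$ is a birational contraction, $M_Y$ denotes the pushforward of a divisor $M$ on $X$.

\begin{defn}
Let $X$ be a normal variety, and fix a transcendence basis $x=(x_1,\dots,x_n)$ of $\bC(X)$. A Weil divisor $A$ is \emph{admissible} if $1,x_1,\dots,x_n\in H^0(X,A)$. In this case we set
\[
\cG(A):=\left\{A+\tfrac{1}{d}\dv p(x)\ \middle|\ d\in\bZ_{>0},\ p\ne 0\text{ a polynomial of degree at most }d\right\}.
\]
\end{defn}

Every $G\in\cG(A)$ is effective and $\bQ$-linearly equivalent to $A$. Admissible divisors exist, and adding an effective Weil divisor preserves admissibility. Hence they generate the group of Weil divisors.

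\subsection{Minimal Model Program (MMP)}

Let $(X,\Delta)$ be a klt pair, projective over $T$. A \emph{step of a $(K_X+\Delta)$-MMP over $T$} is a diagram $X\to Z\leftarrow X^+$ of birational morphisms of normal varieties projective over $T$, such that $X\to Z$ is not an isomorphism, $X^+\to Z$ is small (possibly an isomorphism), and both $-(K_X+\Delta)$ and $K_{X^+}+\Delta_{X^+}$ are ample over $Z$. We require neither $\bQ$-factoriality nor $\rho(X/Z)=1$. By \cite[Lemma 3.38]{KM98}, every prime divisor $F$ over $X$ satisfies
\begin{equation}\label{eq:monotone}
a(F,X,\Delta)\le a(F,X^+,\Delta_{X^+}),
\end{equation}
with strict inequality if the center of $F$ lies in the exceptional locus of $X\to Z$.

\begin{defn}\label{defn:extremal}
An \emph{extremal contraction} is a projective morphism $f\colon Y\to Z$ with $f_*\cO_Y=\cO_Z$ and $\rho(Y/Z)=1$, such that $Y$ is $\bQ$-factorial and $-(K_Y+B)$ is $f$-ample for some klt pair $(Y,B)$. It need not be birational.
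\end{defn}

\begin{thm}\label{thm:mmp}
The following hold.
\begin{enumerate}
    \item Let $(Y,B)$ be a $\bQ$-factorial klt pair, projective over $T$. Every $(K_Y+B)$-negative extremal ray $R$ of $\NE(Y/T)$ is spanned by a curve, and there is an extremal contraction $Y\to Z$, with $Z$ projective over $T$, that contracts exactly the curves in $R$.
    \item Let $f\colon Y\to Z$ be an extremal contraction. Every $\bQ$-divisor $M\equiv_Z0$ is $\bQ$-linearly equivalent to the pullback of a $\bQ$-Cartier divisor on $Z$. The same holds with $\bR$ in place of $\bQ$.
    \item If moreover $f$ is birational, there is a small projective morphism $Y^+\to Z$ with $Y^+$ $\bQ$-factorial, such that $M_{Y^+}$ is ample over $Z$ whenever $-M$ is $f$-ample. Either $f$ is small and $Y^+$ is its flip, or $Y^+=Z$ and $f$ contracts a single prime divisor $E$, with $-E$ being $f$-ample.
    \item Every klt pair $(X,\Delta)$ admits a small projective morphism $X'\to X$ with $X'$ $\bQ$-factorial.
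\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem 3.25, Propositions 3.36 and 3.37]{KM98} and \cite[Corollaries 1.4.1 and 1.4.3]{BCHM}.
\end{proof}

Recall also that a small birational map between $\bQ$-factorial varieties projective over a common base is an isomorphism if it takes some relatively ample $\bR$-divisor to a relatively ample one.

\begin{defn}
Let $(X,\Delta)$ be a $\bQ$-factorial klt pair, projective over $T$. A \emph{model} of $(X,\Delta)$ is a birational contraction $X\dashrightarrow Y$ over $T$, with $Y$ $\bQ$-factorial and projective over $T$, such that
\[
a(F,X,\Delta)\le a(F,Y,\Delta_Y)
\]
for all prime divisors $F$ over $X$, with strict inequality if $F$ is a divisor on $X$ that is contracted. Two models are identified if the induced map between them is an isomorphism. A model is \emph{minimal} if $K_Y+\Delta_Y$ is nef over $T$.
\end{defn}

By \eqref{eq:monotone}, a $(K_Y+\Delta_Y)$-flip or divisorial contraction of a model $Y$ is again a model.

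\begin{lem}\label{lem:models}
Let $Y$ be a model of $(X,\Delta)$.
\begin{enumerate}
    \item Pushforward induces a surjection $N^1(X/T)\to N^1(Y/T)$.
    \item If $(X,\Theta)$ is klt and $\Theta\sim_{\bR,T}\Delta$, then $(Y,\Theta_Y)$ is klt.
    \item All minimal models contract the same divisors of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\colon U\to X$ and $\nu\colon U\to Y$ be a common resolution. If $M\equiv_T0$, then $\mu^*M-\nu^*M_Y$ is exceptional and numerically trivial over $Y$, so it vanishes by the negativity lemma \cite[Lemma 3.39]{KM98}. This gives (1). For $M=\Theta-\Delta$ it gives
\[
a(F,Y,\Theta_Y)-a(F,X,\Theta)=a(F,Y,\Delta_Y)-a(F,X,\Delta)\ge0,
\]
hence (2).

For (3), let $U$ dominate two minimal models via $\nu_j\colon U\to Y_j$. The divisor $E_j=\mu^*(K_X+\Delta)-\nu_j^*(K_{Y_j}+\Delta_{Y_j})$ is effective and $\nu_j$-exceptional, and $E_1-E_2$ is $\nu_1$-nef. The negativity lemma gives $E_1\le E_2$, so $E_1=E_2$ by symmetry. A prime divisor of $X$ is contracted on $Y_j$ exactly when its strict transform appears in $E_j$.
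\end{proof}

\subsection{Singularities in linear systems}

We use the semicontinuity of log canonical thresholds in the following form, where $\bP(V)$ is the space of lines in $V$.

\begin{thm}[{\cite[Proposition 2.1]{Amb16}}]\label{thm:semicontinuity}
Let $W$ be a log canonical variety, $V\subseteq H^0(W,\cO_W)$ a finite dimensional subspace, and $c>0$. Then
\[
\{(w,[s])\in W\times\bP(V)\mid (W,c\dv s)\text{ is not log canonical at }w\}
\]
is closed.
\end{thm}

The next lemma is the positivity of the $\alpha$-invariant. As in \cite[Lemma 5.1]{HH26}, we use $\cG(A)$ rather than all effective $G\sim_\bQ A$ because $X$ may not be complete.

\begin{lem}\label{lem:epsilon}
Let $(X,\Delta)$ be a $\bQ$-factorial klt pair, projective over $T$, with $\Delta$ big over $T$. For each admissible divisor $A$ there is $\varepsilon>0$ with the following property: for every $G\in\cG(A)$ there is a klt pair $(X,\Theta)$ with $\varepsilon G\le\Theta\sim_{\bR,T}\Delta$.
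\end{lem}

\begin{proof}
Write $\Delta\sim_{\bR,T}\delta A+E$ with $\delta>0$ and $E\ge0$. Let $\mu\colon U\to X$ be a log resolution of $(X,\Delta)$, so that $\mu^*(K_X+\Delta)\le K_U+(1-\eta)\Sigma$ for a reduced simple normal crossing divisor $\Sigma$ and some $\eta\in(0,1)$.

On a smooth projective compactification of $U$, extend $\mu^*A$ to an effective $\bQ$-divisor $\overline{A}$ with $\overline{A}+\dv x_j\ge0$ for all $j$. Then each $\mu^*G$, for $G\in\cG(A)$, extends to an effective divisor $\bQ$-linearly equivalent to $\overline{A}$. These divisors have the same degree, hence bounded multiplicities. So there is $c\in(0,1)$, independent of $G$, such that $c\mu^*(\delta G+E)$ has multiplicity less than $1$ at every point. It is therefore a klt boundary on $U$ \cite[Proposition 9.5.13]{Laz04}. A convex combination with $\Sigma$ shows that $(X,\Delta+\eta c(\delta G+E))$ is klt. Take $\Theta=(1-\eta c)\Delta+\eta c(\delta G+E)$ and $\varepsilon=\eta c\delta$.
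\end{proof}

\section{Degrees on an extremal ray}\label{sec:degree}

The goal of this section is the following slightly stronger form of Theorem \ref{main:degree}.

\begin{thm}\label{thm:degree}
Let $f\colon Y\to Z$ be an extremal contraction with $\dim Y=n$, let $A$ be an admissible divisor on $Y$, and let $\varepsilon>0$. Suppose that
\begin{enumerate}
    \item for every $G\in\cG(A)$ there is a klt pair $(Y,\Theta)$ such that $\Theta\ge\varepsilon G$ and $-(K_Y+\Theta)$ is $f$-nef, and
    \item $A\equiv_Z qL$ for an integer $q$ and an $f$-ample Weil divisor $L$.
\end{enumerate}
Then $|q|\le\left(\frac{n+1}{\varepsilon}\right)^{n+1}$.
\end{thm}

The proof needs two lemmas. The first says that a graded space of functions is small if its homogeneous elements are not too singular.

\begin{lem}\label{lem:count}
Let $W$ be a log canonical affine variety of dimension $N$, with a $\bG_m$-action that has a fixed point. Let $V\subseteq H^0(W,\cO_W)$ be a finite dimensional graded subspace and let $a>0$. If $(W,\frac1a\dv s)$ is log canonical for every nonzero homogeneous $s\in V$, then
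\[
N!\cdot\dim V\le N^N(a+1)^N.
\]
\end{lem}

\begin{proof}
Let $k=\lfloor Na\rfloor$. It is enough to show that $\dim V\le\binom{k+N}{N}$, so assume the contrary. Let $\Sigma\subseteq W\times\bP(V)$ be the closed set of Theorem \ref{thm:semicontinuity}, with $c=\frac1a$.

At a smooth point $w$, the ring $\cO_{W,w}/\fm_w^{k+1}$ has length $\binom{k+N}{N}$. Hence some nonzero $s\in V$ vanishes at $w$ to order at least $k+1>Na$, and blowing up $w$ shows that $(w,[s])\in\Sigma$. The image of $\Sigma$ in $W$ is therefore dense. It is also closed, so it contains the fixed point. The fiber of $\Sigma$ over that point is a nonempty closed $\bG_m$-invariant subset of $\bP(V)$, so it contains a fixed point $[s]$. Then $s$ is homogeneous and $(W,\frac1a\dv s)$ is not log canonical, a contradiction.
\end{proof}

The second lemma provides the variety $W$. It is a rank one relative version of known results on the singularities of Cox rings \cite{GOST15,KO15}, and has a direct proof.

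\begin{lem}\label{lem:ring}
Let $f\colon Y\to Z$ be an extremal contraction with $Z$ affine and $\dim Y=n$. Let $L$ be an $f$-ample Weil divisor, and set
\[
S=\bigoplus_{k\in\bZ}S_k:=\bigoplus_{k\in\bZ}H^0(Y,kL)\,t^k\subseteq\bC(Y)[t,t^{-1}],\qquad W:=\Spec S.
\]
\begin{enumerate}
    \item $W$ is a log canonical variety of dimension $n+1$, and its $\bG_m$-action has a fixed point.
    \item Let $0\ne s=\phi t^k\in S$ and $c>0$. Suppose that there is a klt pair $(Y,\Theta)$ such that $\Theta\ge c(\dv\phi+kL)$ and $-(K_Y+\Theta)$ is $f$-nef. Then $(W,c\dv s)$ is log canonical.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Finite generation.} The ring $S_{\ge0}$ is finitely generated because $L$ is ample. If $\dim Z<n$, then $S_k=0$ for $k<0$. Otherwise let $Y^+$ be as in Theorem \ref{thm:mmp}(3). For $k\le0$ we have $H^0(Y,kL)=H^0(Y^+,kL_{Y^+})$: this is clear for a flip, and for a divisorial contraction it holds because $kL-f^*(kL_Z)$ is effective and exceptional. As $-L_{Y^+}$ is ample, $S_{\le0}$ is finitely generated. Hence so is $S$.

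\emph{The fixed point.} Let $C\subseteq Y$ be a curve contracted to a point $z$. If $k<0$ and $0\ne\phi t^k\in S$, then the effective divisor $\dv\phi+kL$ is negative on $C$, so it contains $C$. Thus every element of $S_kS_{-k}\subseteq S_0=H^0(Z,\cO_Z)$ vanishes at $z$. It follows that $\fm_z\oplus\bigoplus_{k\ne0}S_k$ is a homogeneous maximal ideal.

\emph{Divisors on $W$.} Let $Y^\circ$ be the smooth locus of $Y$, and consider the $\bG_m$-bundle
\[
\pi\colon W^\circ:=\Spec_{Y^\circ}\bigoplus_{k\in\bZ}\cO_{Y^\circ}(kL)\,t^k\to Y^\circ.
\]
Its ring of regular functions is $S$, and it is quasi-affine because $L$ is ample. So $W$ is normal and contains $W^\circ$ as an open subset. The complement has codimension at least two, since $W$ is affine and has the same regular functions as $W^\circ$.

For an $\bR$-divisor $M$ on $Y$, let $\widetilde M$ be the closure in $W$ of $\pi^*(M|_{Y^\circ})$. Write $K_Y=\dv\omega$ for a rational $n$-form $\omega$, and use $\omega\wedge\frac{dt}{t}$ to define the canonical divisor of every normal variety with function field $\bC(Y)(t)$. Where $L$ has local equation $h$, the function $t/h$ is a fiber coordinate on $W^\circ$. Hence
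\[
\widetilde L=\dv t\qquad\text{and}\qquad K_W=\widetilde{K_Y}.
\]
By Theorem \ref{thm:mmp}(2), every Weil divisor on $Y$ is $\bQ$-linearly equivalent to a rational multiple of $L$ plus the pullback of a $\bQ$-Cartier divisor on $Z$. So $K_W$ is $\bQ$-Cartier, and every $\widetilde M$ is $\bR$-Cartier.

\emph{Singularities.} Let $(Y,\Theta)$ be klt with $-(K_Y+\Theta)$ $f$-nef. We claim that $(W,\widetilde\Theta)$ is log canonical. This gives (2), because $\dv s$ is the divisor $\widetilde M$ for $M=\dv\phi+kL$. Applied to the boundary $B$ of Definition \ref{defn:extremal}, it also shows that $W$ is log canonical.

The divisor $-(K_Y+\Theta)$ is either ample or numerically trivial over $Z$. In the first case, add to $\Theta$ a general effective divisor $\bR$-linearly equivalent to it. By Theorem \ref{thm:mmp}(2), we may then assume that
\[
K_Y+\Theta=f^*J+\sum a_i\dv\phi_i
\]
with $J$ an $\bR$-Cartier divisor on $Z$, $a_i\in\bR$ and $\phi_i\in\bC(Y)^*$. Consider the log canonical pair
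\[
(P,\Theta_P):=\left(Y\times\bP^1,\ \Theta\times\bP^1+Y\times\{0\}+Y\times\{\infty\}\right),
\]
where $t$ is the coordinate on $\bP^1$. Each of $K_W+\widetilde\Theta$ and $K_P+\Theta_P$ equals the pullback of $J$ plus $\sum a_i\dv\phi_i$. Since $P$ is proper over $Z$, some log resolution $W'$ of $(W,\widetilde\Theta)$ makes the birational map $W'\dashrightarrow P$ a morphism. The two pairs have the same crepant pullback to $W'$, so its coefficients are at most $1$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Assume that $q\ne0$. By Theorem \ref{thm:mmp}(2), after replacing $Z$ by an affine neighborhood of the image of a contracted curve, we have
\[
rA=rqL+\dv u
\]
for some positive integer $r$ and some $u\in\bC(Y)^*$. We have no bound on $r$, but it will cancel. Let $S$ and $W$ be as in Lemma \ref{lem:ring}.

Put $e=r|q|$. Since $S_k\ne0$ for $k\gg0$, we can choose nonzero homogeneous $h_1,\dots,h_e\in S$ whose degrees represent all residue classes modulo $e$. There is $b>0$ such that each $(W,\frac1b\dv h_j)$ is log canonical. Indeed, if $h_j=\phi t^k$ and $B$ is as in Definition \ref{defn:extremal}, then Lemma \ref{lem:ring}(2) applies to $\Theta=B+\frac1b(\dv\phi+kL)$ for $b\gg0$.

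Fix a positive integer $l$. For $1\le i\le l$ set
\[
V_i:=\{p(x)\,u^it^{rqi}\mid p\text{ a polynomial of degree at most }ri\}.
\]
For $p\ne0$ we have
\[
\dv(p(x)u^i)+rqiL=\dv p(x)+riA=riG
\]
with $G\in\cG(A)$. Thus $V_i\subseteq S_{rqi}$. By assumption (1) and Lemma \ref{lem:ring}(2), the pair $(W,\frac{\varepsilon}{rl}\dv s)$ is log canonical for every nonzero $s\in V_i$. Taking a convex combination, we see that $(W,\frac1a\dv(h_js))$ is log canonical, where $a=b+\frac{rl}{\varepsilon}$.

The spaces $h_jV_i$, for $1\le j\le e$ and $1\le i\le l$, lie in pairwise distinct degrees. So every homogeneous element of their sum $V$ lies in one of them, and
\[
\dim V=r|q|\sum_{i=1}^l\binom{ri+n}{n}\ge r|q|\sum_{i=1}^l\frac{(ri)^n}{n!}\ge|q|\,\frac{(rl)^{n+1}}{(n+1)!}.
\]
Lemma \ref{lem:count} with $N=n+1$ now gives
\[
|q|\,(rl)^{n+1}\le(n+1)^{n+1}\left(\frac{rl}{\varepsilon}+b+1\right)^{n+1}.
\]
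Divide by $(rl)^{n+1}$ and let $l\to\infty$.
\end{proof}

\section{Effective termination}\label{sec:termination}

We now count models, and then deduce Theorem \ref{main:termination}.

\subsection{Finiteness of models}

In this subsection $(X,\Delta)$ is a $\bQ$-factorial klt pair of dimension $n$, projective over $T$, such that $\Delta$ is big over $T$ and $D:=K_X+\Delta$ is pseudo-effective over $T$. Ampleness, nefness, curves and MMPs are all taken over $T$.

Fix a transcendence basis of $\bC(X)$, and admissible divisors $A_1,\dots,A_\rho$ whose classes form a basis of $N^1(X/T)$. Choose $\varepsilon\in(0,1]$ that satisfies Lemma \ref{lem:epsilon} for all of them, and set
\[
Q:=\left\lfloor\left(\frac{n+1}{\varepsilon}\right)^{n+1}\right\rfloor,\qquad g:=(2Q+1)^\rho.
\]

\begin{thm}\label{thm:finite models}
The pair $(X,\Delta)$ has at most $(4g)^g$ models.
\end{thm}

Let $Y$ be a model and let $R$ be an extremal ray of $\NE(Y/T)$ with $D_Y\cdot R\le0$. Since $\Delta_Y$ is big, $\Delta_Y\sim_{\bR,T}H+E$ with $H$ ample and $E\ge0$. For small $\delta>0$ the boundary $B=(1-\delta)\Delta_Y+\delta E$ is klt, and $K_Y+B\equiv_TD_Y-\delta H$ is negative on $R$. By Theorem \ref{thm:mmp}(1), $R$ is spanned by a curve $C$ and defines an extremal contraction.

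\begin{defn}
The \emph{wall} of $R$ is the linear form
\[
\ell_R\colon N^1(X/T)\to\bR,\qquad M\mapsto c\,(M_Y\cdot C),
\]
where $c>0$ is chosen so that $\ell_R(A_1),\dots,\ell_R(A_\rho)$ are integers with greatest common divisor $1$. This makes sense by Lemma \ref{lem:models}(1). Let $\Gamma$ be the set of walls of all such rays on all models.
\end{defn}

For $D_Y$-negative rays, these are the extremal-ray functions of \cite{Has26} with a different normalization.

\begin{lem}\label{lem:walls}
The set $\Gamma$ has at most $g$ elements.
\end{lem}

\begin{proof}
Let $f\colon Y\to Z$ be the contraction of a ray $R$ as above. Choose an integral combination $L$ of the $A_i$ with $\ell_R(L)=1$. Then $L_Y$ is $f$-ample and $(A_i)_Y\equiv_Z\ell_R(A_i)L_Y$.

The divisor $(A_i)_Y$ is admissible, and each member of $\cG((A_i)_Y)$ is $G_Y$ for some $G\in\cG(A_i)$. Let $\Theta$ be the boundary that Lemma \ref{lem:epsilon} attaches to $G$. Then $\Theta_Y\ge\varepsilon G_Y$, the pair $(Y,\Theta_Y)$ is klt by Lemma \ref{lem:models}(2), and $-(K_Y+\Theta_Y)\equiv_T-D_Y$ is $f$-nef. Theorem \ref{thm:degree} gives $|\ell_R(A_i)|\le Q$ for every $i$.
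\end{proof}

\begin{lem}\label{lem:minimal}
There are at most $2^g$ minimal models.
\end{lem}

\begin{proof}
We show that a minimal model is determined by the set of walls of its $D$-trivial extremal rays. Suppose that $Y_1$ and $Y_2$ give the same subset of $\Gamma$. Choose a divisor $H$ on $X$ with $H_{Y_1}$ ample. All walls in the subset are positive on $H$. So $H_{Y_2}$ is positive on every extremal ray of the face $\NE(Y_2/T)\cap D_{Y_2}^\perp$, and hence on all nonzero elements of that face. By Kleiman's criterion, $H+\tau D$ becomes ample on both $Y_1$ and $Y_2$ for $\tau\gg0$. The map $Y_1\dashrightarrow Y_2$ is small by Lemma \ref{lem:models}(3), so it is an isomorphism.
\end{proof}

The next two lemmas are versions of results in \cite[Section 6]{Has26}.

\begin{lem}\label{lem:forward}
Every model $Y$ is joined to a minimal model by a sequence of at most $g$ flips and divisorial contractions of $D$-negative extremal rays.
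\end{lem}

\begin{proof}
Distinct walls that are negative on $D$ are not proportional. So a general $\bR$-divisor $H$ on $X$ with $H_Y$ ample makes the numbers
\[
\tau(\ell):=-\ell(H)/\ell(D)\qquad(\ell\in\Gamma,\ \ell(D)<0)
\]
pairwise distinct. We run the MMP with scaling of $H$, starting from $Y_0=Y$ and $\tau_0=0$.

Suppose that $H+\tau_kD$ is nef on the model $Y_k$, and that $Y_k$ is not minimal. Among the $D$-negative extremal rays of $Y_k$, choose $R_k$ so that $\tau_{k+1}:=\tau(\ell_{R_k})$ is smallest. Then $\tau_{k+1}\ge\tau_k$. The divisor $H+\tau_{k+1}D$ is nonnegative on the $D$-negative extremal rays by the choice of $R_k$, and on the other extremal rays because $H+\tau_kD$ is. So it is nef on $Y_k$, and it vanishes on $R_k$. As $D$ is pseudo-effective, the contraction of $R_k$ is birational. Let $Y_{k+1}$ be the resulting flip or divisorial contraction. By Theorem \ref{thm:mmp}(2), $H+\tau_{k+1}D$ is nef on $Y_{k+1}$, and we can continue.

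Consecutive walls are different. Indeed, an ample divisor on $Y_{k+1}$ is positive on $R_{k+1}$, while its strict transform (for a flip) or its pullback (for a divisorial contraction) is nonpositive on $R_k$. Hence $\tau_1<\tau_2<\cdots$, and no wall occurs twice. By Lemma \ref{lem:walls}, the process stops after at most $g$ steps.
\end{proof}

Let $Y\dashrightarrow Y^+$ be the flip or divisorial contraction of a $D$-negative extremal ray $R$ on a model $Y$. Its \emph{label} is the wall $\ell_R$ in the first case, and the contracted prime divisor, viewed on $X$, in the second.

\begin{lem}\label{lem:backward}
The model $Y$ is determined by the model $Y^+$ and the label.
\end{lem}

\begin{proof}
These data determine which prime divisors of $X$ survive on $Y$. They also determine the base $Z$ of the contraction of $R$. In the divisorial case, $Z=Y^+$. In the case of a flip, Theorem \ref{thm:mmp}(2) shows that the classes $M_{Y^+}$ with $\ell_R(M)=0$ are exactly those pulled back from $Z$. So $Y^+\to Z$ contracts exactly the curves on which all these classes vanish, and this determines $Z$.

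Two candidates for $Y$ are thus isomorphic in codimension one and projective over the same $Z$, and $-D$ is ample over $Z$ on both. Hence they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite models}]
By Lemma \ref{lem:models}(3), all minimal models contract the same set $\cE$ of prime divisors of $X$. Each divisorial contraction lowers the Picard number, so Lemma \ref{lem:forward} applied to $X$ gives $\#\cE\le\rho<g$.

By Lemma \ref{lem:forward}, any model $Y$ is joined to a minimal model by at most $g$ steps, whose labels lie in $\Gamma\sqcup\cE$. This set has fewer than $2g$ elements, so there are at most $(2g)^g$ possible sequences of labels. By Lemma \ref{lem:backward}, the sequence and the minimal model determine $Y$. By Lemma \ref{lem:minimal}, this leaves at most $2^g(2g)^g=(4g)^g$ possibilities.
\end{proof}

\subsection{Termination}

It remains to reduce to the setting above.

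\begin{proof}[Proof of Theorem \ref{main:termination}]
In case (1), write $K_X+\Delta\sim_{\bR,T}E\ge0$. For small $\delta>0$, the boundary $\Delta+\delta E$ is klt and big over $T$, and $K_X+\Delta+\delta E\sim_{\bR,T}(1+\delta)(K_X+\Delta)$. The two pairs have the same MMPs over $T$, so it suffices to treat case (2).

Fix a small $\bQ$-factorialization $X'\to X$ and let $\Delta'$ be the strict transform of $\Delta$. Theorem \ref{thm:finite models} applies to $(X',\Delta')$. Let $m=(4g)^g$ be the bound it provides. Given a $(K_X+\Delta)$-MMP
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k
\]
over $T$, choose a small $\bQ$-factorialization $Y_i\to X_i$ for each $i$. These morphisms preserve discrepancies, so by \eqref{eq:monotone} each $Y_i$ is a model of $(X',\Delta')$. No discrepancy ever decreases, and at each step some discrepancy increases strictly. So the models $Y_0,\dots,Y_k$ are pairwise distinct, and $k<m$.
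\end{proof}

\end{document}
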